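\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ll}{\mathcal L}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\dfr}{\mathfrak d}
\newcommand{\glo}{\underline g}
\newcommand{\gup}{\overline g}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{#1: #2.}\ }

\begin{document}

\title[Eulerian and Broad sources: a short proof of compatibility]{Eulerian and Broad sources for continuous solutions to a balance law: a short proof of compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L60, 35L65, 37C10}
\keywords{Balance laws, continuous solutions, characteristics, non convex flux}

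\begin{abstract}
Let $u$ be a \emph{continuous} distributional solution of
\[
\pt u+\px(f(u))=g
\]
with $g$ bounded. Alberti, Bianchini and Caravenna proved that, if the inflections of $f$ are negligible, then a single Borel representative of $g$ gives the derivative of $u$ along every characteristic. We give a short and self-contained proof, in which the representative is defined by a formula. The proof needs no Lagrangian parameterization, no approximation by functions of bounded variation and no measurable selection, and it applies to fluxes of class $C^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and outline of the proof}

This note concerns continuous solutions $u:\R^2\to\R$ of the balance law
\begin{equation}\label{E:euler}
\pt u+\px(f(u))=g ,
\end{equation}
with a flux $f\in C^1(\R)$ and a bounded Borel source $g$. For smooth $u$, the equation says that
\begin{equation}\label{E:ode}
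\frac{d}{dt}\,u(t,\gamma(t))=g(t,\gamma(t))
\qquad\text{whenever}\qquad
\dot\gamma=f'(u(\cdot,\gamma)).
\end{equation}
For continuous $u$, the two formulations depend on $g$ in different ways. The distributional, or \emph{Eulerian}, formulation \eqref{E:euler} ignores sets of zero area. The \emph{Broad} formulation \eqref{E:ode} ignores sets that meet every characteristic $\gamma$ in zero length. Neither class of sets contains the other in general, even for the quadratic flux \cite[\S\,4]{ABC2}. Characteristics may also merge and split, so it is not clear that one function can serve for all of them.

Alberti, Bianchini and Caravenna \cite[Theorems 3.1 and 3.7]{ABC2} proved that, if $f\in C^2$ has negligible inflections, then some bounded Borel function is a source in both senses. They also showed that the assumption on inflections cannot be dropped \cite[Example 6.2]{ABC2}. The quadratic flux was treated in \cite{BCSC}, building on work of Dafermos \cite{Daf}. Under quantitative nonlinearity assumptions, $g$ can be identified almost everywhere with a pointwise derivative along characteristics \cite{Car,CMP}. In general this is impossible, because that derivative may fail to exist on a set of positive area \cite[\S\,5]{ABC2}.

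The proof in \cite{ABC2}, the only one we know in the general case, starts from three results of \cite{ABC1}. These are the entropy equality (Lemma 42), obtained through $BV$ approximations; the Lipschitz continuity of $u$ along characteristics (Theorem 30); and the existence of a Broad source (Theorem 37), obtained through a selection theorem. That source is then corrected on an exceptional set, which is shown to be negligible first along Lagrangian parameterizations and then along single characteristics.

Here we write down the common source directly (\S\,\ref{S:setting}) and verify its properties with elementary real analysis. No result of the papers above is used. The steps, and what they owe to earlier work, are as follows.

\begin{itemize}
\item[\S\,\ref{S:null}]
The source $g$ vanishes almost everywhere on the preimage under $u$ of a negligible set. In \cite[Lemma 3.2]{ABC2} this is deduced from the entropy equality. We obtain it by differentiating in time the largest mass that a solution carries on $n$ intervals. The rule for differentiating a maximum is the classical envelope principle \cite{Dan}; we are not aware of an earlier use of it for this purpose.

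\item[\S\,\ref{S:convex}]
Where $f$ is convex or concave, the derivative of $u$ along a characteristic lies between the lower and upper limits of the space averages of $g$. The computation is due to Dafermos \cite{Daf}, and its combination with Fatou's lemma comes from \cite[Lemma 3.3]{ABC2}. We apply it directly to one curve.

That derivative is also essentially independent of the characteristic. This fact, and the idea of proving it by forcing two characteristics to cross, go back to \cite{ABC0,ABC1}; see also \cite{BCSC}. We replace the measurable selection of those papers by a supremum of lower derivatives.

\item[\S\,\ref{S:proof}]
A cutoff in the variable $u$ carries \eqref{E:ode} across the inflections. Lipschitz continuity along all characteristics comes out as a consequence.
\end{itemize}

\begin{remark}
All the definitions and arguments below are local, so $\R^2$ may be replaced by any open subset.
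\end{remark}

\section{The setting and a formula for the common source}\label{S:setting}

Throughout, $f\in C^1(\R)$, $u\in C(\R^2)$, and $g$ is a Borel function with $|g|\le G$ for which \eqref{E:euler} holds in $\mathcal D'(\R^2)$. The \emph{inflection set} of $f$ is the closed set
\[
N=\{z\in\R:\ f\text{ is neither convex nor concave on any open interval containing }z\}.
\]
For $f\in C^2$ it consists of the common accumulation points of $\{f''>0\}$ and $\{f''<0\}$. This is the set denoted by $\operatorname{clos}(\operatorname{Infl}(f))$ in \cite[(2.2)]{ABC2}, so the hypothesis of that paper reads
\begin{equation}\label{E:H}
\Ll^1(N)=0 .
\end{equation}

\subsection{The two notions of source}
A \emph{characteristic} is a $C^1$ function $\gamma$ on an interval such that $\dot\gamma(t)=f'(u(t,\gamma(t)))$. We write
\[
i_\gamma(t)=(t,\gamma(t)),\qquad U_\gamma=u\circ i_\gamma .
\]

\begin{definition}
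A bounded Borel function $\gfr$ on $\R^2$ is an \emph{Eulerian source} if $\pt u+\px(f(u))=\gfr$ in $\mathcal D'(\R^2)$, that is, if $\gfr=g$ almost everywhere. It is a \emph{Broad source} if
\begin{equation}\label{E:broad}
U_\gamma(\tau)-U_\gamma(\sigma)=\int_\sigma^\tau \gfr(i_\gamma(t))\,dt
\end{equation}
for every characteristic $\gamma$ and all $\sigma<\tau$ in its domain.
\end{definition}

\subsection{Construction of the source}
For $h\ne0$ consider the space averages of $g$, and their lower and upper limits as $h\to0$ from both sides:
\[
g_h(t,x)=\frac1h\int_x^{x+h}g(t,y)\,dy,\qquad
\glo=\liminf_{h\to0}g_h,\qquad
\gup=\limsup_{h\to0}g_h .
\]
Since $g_h$ is continuous in $h\neq0$, the limits may be taken along rational $h$, so $\glo$ and $\gup$ are Borel. Clearly $-G\le\glo\le\gup\le G$. By Lebesgue's differentiation theorem at each fixed time and Fubini's theorem,
\begin{equation}\label{E:ae}
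\glo=\gup=g\qquad\text{$\Ll^2$-almost everywhere.}
\end{equation}
Next consider the largest lower derivative of $u$ along characteristics,
\[
\dfr(t,x)=\sup_\gamma\ \liminf_{s\to t}\frac{U_\gamma(s)-U_\gamma(t)}{s-t}\ \in[-\infty,+\infty].
\]
Here $\gamma$ ranges over the characteristics defined in a neighbourhood of $t$ with $\gamma(t)=x$, and $s\to t$ from both sides. The source is the truncation of $\dfr$ to the interval $[\glo,\gup]$, set to zero at inflections:
\begin{equation}\label{E:source}
\gfr=
\begin{cases}
\max\bigl\{\glo,\ \min\{\dfr,\gup\}\bigr\}&\text{where }u\notin N,\\[2pt]
0&\text{where }u\in N .
\end{cases}
\end{equation}

\begin{theorem}\label{T:main}
Assume \eqref{E:H}. Then the function $\gfr$ in \eqref{E:source} is Borel, satisfies $|\gfr|\le G$, and is both an Eulerian and a Broad source. In particular, $u$ is $G$-Lipschitz along every characteristic.
\end{theorem}

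\subsection{The balance on a strip}
We shall use the following form of the divergence theorem. Let $v,w\in C(\R^2)$ satisfy $\pt v+\px w=r$ in $\mathcal D'(\R^2)$, with $r$ bounded and Borel. Then, for every $\gamma\in C^1([\sigma,\tau])$ and $h\in\R$,
\begin{equation}\label{E:strip}
\biggl[\int_{\gamma(t)}^{\gamma(t)+h}v\,dx\biggr]_{t=\sigma}^{t=\tau}
=\int_\sigma^\tau\biggl(\int_{\gamma(t)}^{\gamma(t)+h}r\,dx
-\Bigl[w-\dot\gamma(t)\,v\Bigr]_{x=\gamma(t)}^{x=\gamma(t)+h}\biggr)dt .
\end{equation}
For smooth functions this follows by differentiating the integral on the left. The general case follows by mollification, under which $v$ and $w$ converge locally uniformly and $r$ converges in $L^1_{\rm loc}$.

\section{Eulerian sources vanish on preimages of negligible sets}\label{S:null}

The first lemma says that a flux which vanishes with the density carries no mass across the zero set of the density. That set may be very irregular, so we approximate the positivity set at each time by the best union of $n$ intervals. Optimality puts their endpoints in the zero set.

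\begin{lemma}\label{L:envelope}
Let $v,w\in C_c(\R^2)$ satisfy $\pt v+\px w=r$ in $\mathcal D'(\R^2)$, with $r$ bounded and Borel. Suppose that $w=0$ everywhere on $\{v=0\}$ and that $r=0$ almost everywhere on $\{v=0\}$. Then
\[
\iint_{\{v>0\}}r\,dx\,dt=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $r=0$ everywhere on $\{v=0\}$. For a set $E=\bigcup_{i=1}^n[a_i,b_i]$ with $a_1\le b_1\le\dots\le a_n\le b_n$, put
\[
m_E(t)=\int_E v(t,x)\,dx,\qquad
\rho_E(t)=\int_E r(t,x)\,dx-\sum_{i=1}^n\bigl(w(t,b_i)-w(t,a_i)\bigr).
\]
By \eqref{E:strip} with constant $\gamma$, the function $m_E$ is a primitive of $\rho_E$. Let $M_n(t)$ be the maximum of $m_E(t)$ over all such sets $E$; it is attained because $v$ has compact support. For fixed $n$ the functions $\rho_E$ are uniformly bounded, so $M_n$ is Lipschitz. It also has compact support, and hence
\begin{equation}\label{E:zero}
\int_\R M_n'(t)\,dt=0 .
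\end{equation}

\step{1}{The derivative of $M_n$}
At almost every $t$, all the $M_n$ are differentiable and $m_E'(t)=\rho_E(t)$ for every $E$ with rational endpoints. Fix such a $t$. Since $\rho_E$ depends continuously on the endpoints in the supremum norm, $m_E'(t)=\rho_E(t)$ holds for every $E$.

Let $E_n$ attain the maximum $M_n(t)$. The function $M_n-m_{E_n}$ is nonnegative and vanishes at $t$, so $M_n'(t)=\rho_{E_n}(t)$. Delete the degenerate intervals of $E_n$ and merge the adjacent ones; this changes neither $m_{E_n}$ nor $\rho_{E_n}$. Each remaining endpoint can be moved in both directions. By maximality $v(t,\cdot)$ vanishes there, and therefore so does $w(t,\cdot)$. Thus
\begin{equation}\label{E:derivative}
M_n'(t)=\int_{E_n}r(t,x)\,dx .
\end{equation}

\step{2}{The limit $n\to\infty$}
Keep $t$ fixed and omit it from the integrands. The open set $A=\{x:v(t,x)>0\}$ is a countable union of disjoint intervals, so $M_n(t)\to\int_Av\,dx$. Equivalently,
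\[
\int_{A\triangle E_n}|v|\,dx=\int_Av\,dx-M_n(t)\longrightarrow0 .
\]
For every $\varepsilon>0$ we have
\[
\int_{A\triangle E_n}|r|\,dx
\le\frac{\sup|r|}{\varepsilon}\int_{A\triangle E_n}|v|\,dx+\int_{\{0<|v|<\varepsilon\}}|r|\,dx .
\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we deduce from \eqref{E:derivative} that $M_n'(t)\to\int_Ar\,dx$. Since \eqref{E:derivative} also gives $|M_n'(t)|\le\int_\R|r(t,x)|\,dx$, dominated convergence in \eqref{E:zero} concludes the proof.
\end{proof}

\begin{lemma}\label{L:null}
If $S\subset\R$ is a Borel set with $\Ll^1(S)=0$, then $g=0$ almost everywhere on $u^{-1}(S)$.
\end{lemma}

\begin{proof}
Fix $0\le\varphi\in C_c^\infty(\R^2)$ and define a finite signed measure on $\R$ by
\[
\mu(B)=\iint_{u^{-1}(B)}g\varphi\,dx\,dt .
\]
For all but countably many $k\in\R$ the set $\{u=k\}$ has zero area. Moreover, $\nabla\varphi=0$ on $\{\varphi=0\}$. For such $k$, Lemma~\ref{L:envelope} therefore applies to
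\begin{gather*}
v=(u-k)\varphi,\qquad w=(f(u)-f(k))\varphi,\\
r=g\varphi+(u-k)\pt\varphi+(f(u)-f(k))\px\varphi .
\end{gather*}
Writing $u\vee k=\max\{u,k\}$, we obtain
\begin{equation}\label{E:kruzkov}
\mu\bigl((k,\infty)\bigr)
=-\iint\Bigl(\bigl((u\vee k)-k\bigr)\pt\varphi+\bigl(f(u\vee k)-f(k)\bigr)\px\varphi\Bigr)dx\,dt .
\end{equation}
The left side is right continuous in $k$ and the right side is locally Lipschitz in $k$. Hence \eqref{E:kruzkov} holds for all $k$, and $\mu$ is absolutely continuous. So $\mu(S)=0$, and the claim follows because $\varphi\ge0$ is arbitrary.
\end{proof}

\section{Derivatives along characteristics away from inflections}\label{S:convex}

In the next two lemmas, $\Lambda$ is an open interval on which $f$ is convex or concave, and $\gamma$ is a characteristic on an open interval $J$ such that $U=U_\gamma$ takes its values in $\Lambda$.

\begin{lemma}\label{L:squeeze}
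The function $U$ is $G$-Lipschitz, and $\glo\circ i_\gamma\le U'\le\gup\circ i_\gamma$ almost everywhere in $J$.
\end{lemma}

\begin{proof}
Fix $\sigma<\tau$ in $J$. Apply \eqref{E:strip} to $(v,w,r)=(u,f(u),g)$ and divide by $h$. Since $\dot\gamma=f'(U)$, we get
\[
\biggl[\frac1h\int_{\gamma(t)}^{\gamma(t)+h}u\,dx\biggr]_{t=\sigma}^{t=\tau}
=\int_\sigma^\tau g_h\circ i_\gamma\,dt-\frac1h\int_\sigma^\tau R_h\,dt ,
\]
where
\[
R_h=f(W_h)-f(U)-f'(U)(W_h-U),\qquad W_h(t)=u(t,\gamma(t)+h).
\]
As $h\to0$ the left side tends to $U(\tau)-U(\sigma)$. For small $|h|$ we have $W_h([\sigma,\tau])\subset\Lambda$, so $R_h\ge0$ if $f$ is convex on $\Lambda$, and $R_h\le0$ if it is concave. In either case $R_h/h$ is nonnegative for $h$ on one side of $0$ and nonpositive for $h$ on the other. Letting $h\to0$ from each side and using Fatou's lemma with $|g_h|\le G$, we find
\[
\int_\sigma^\tau\glo\circ i_\gamma\,dt\ \le\ U(\tau)-U(\sigma)\ \le\ \int_\sigma^\tau\gup\circ i_\gamma\,dt .
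\]
Both claims follow.
\end{proof}

\begin{lemma}\label{L:crossing}
The equality $U'(t)=\dfr(i_\gamma(t))$ holds at all but countably many of the points $t\in J$ where $U$ is differentiable.
\end{lemma}

\begin{proof}
Let $T$ be the set of differentiability points at which the equality fails. Since $\gamma$ competes in the definition of $\dfr$, every $t\in T$ satisfies $U'(t)<\dfr(i_\gamma(t))$. So there are $\delta_t>0$ and a characteristic $\gamma_t$ on $[t-\delta_t,t+\delta_t]\subset J$ such that $\gamma_t(t)=\gamma(t)$, the values of $U_{\gamma_t}$ lie in $\Lambda$, and
\[
U_{\gamma_t}<U\ \text{ on }[t-\delta_t,t),\qquad
U_{\gamma_t}>U\ \text{ on }(t,t+\delta_t].
\]

Suppose that $T$ is uncountable. Then $\{t\in T:\delta_t>1/n\}$ is uncountable for some $n$, and it contains two points $\sigma<\tau$ with $\tau-\sigma<1/n$. Put $\alpha=\gamma_\sigma$ and $\beta=\gamma_\tau$. On $[\sigma,\tau]$ we have
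\begin{equation}\label{E:order}
U_\beta\le U\le U_\alpha ,
\end{equation}
and at each time at least one inequality is strict. Hence $\alpha$ and $\beta$ do not meet in $[\sigma,\tau]$, because $u$ has only one value at each point.

On the other hand, $\alpha(\sigma)=\gamma(\sigma)$ and $\beta(\tau)=\gamma(\tau)$ give
\begin{align*}
\alpha(\sigma)-\beta(\sigma)&=\int_\sigma^\tau\bigl(f'(U_\beta)-f'(U)\bigr)dt,\\
\alpha(\tau)-\beta(\tau)&=\int_\sigma^\tau\bigl(f'(U_\alpha)-f'(U)\bigr)dt .
\end{align*}
By \eqref{E:order} and the monotonicity of $f'$ on $\Lambda$, one of these numbers is nonnegative and the other is nonpositive. Thus $\alpha-\beta$ vanishes somewhere in $[\sigma,\tau]$, a contradiction.
\end{proof}

\section{Compatibility of the sources across negligible inflections}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The bound $|\gfr|\le G$ is clear from \eqref{E:source}.

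\step{1}{$\gfr$ is Borel}
It suffices to show that $\dfr$ is Borel. For $q\in\R$ and $n\ge1$, let $F_{q,n}$ be the set of points $(t,x)$ for which there is a characteristic $\gamma$ on $[t-\frac1n,t+\frac1n]$ with
\[
\gamma(t)=x,\qquad|\dot\gamma|\le n,\qquad
\frac{U_\gamma(t+s)-U_\gamma(t)}{s}\ge q+\frac1n\quad\text{for }0<|s|\le\frac1n .
\]
Then $\{\dfr>q\}=\bigcup_nF_{q,n}$, and each $F_{q,n}$ is closed. Indeed, let $(t_j,x_j)\in F_{q,n}$ be a convergent sequence, with corresponding characteristics $\gamma_j$. By the Arzel\`a--Ascoli theorem, a subsequence of the functions $\gamma_j(t_j+\cdot)$ converges uniformly on $[-\frac1n,\frac1n]$. Since $u$ and $f'$ are continuous, the characteristic equation in integral form and the three conditions above pass to the limit.

\step{2}{$\gfr$ is an Eulerian source}
We have $\gfr=g$ almost everywhere on $\{u\notin N\}$ by \eqref{E:ae}, and almost everywhere on $\{u\in N\}$ by \eqref{E:H} and Lemma~\ref{L:null}.

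\step{3}{$\gfr$ is a Broad source}
Let $\gamma$ be a characteristic on an interval $I$, and let $U=U_\gamma$. Both sides of \eqref{E:broad} are continuous in $\sigma$ and $\tau$, so we may assume that $I$ is open. The open set $O=\{t\in I:U(t)\notin N\}$ is a countable union of intervals $J$ to which Lemmas~\ref{L:squeeze} and~\ref{L:crossing} apply. Hence $U$ is locally Lipschitz in $O$, and
\[
\glo\circ i_\gamma\ \le\ U'=\dfr\circ i_\gamma\ \le\ \gup\circ i_\gamma
\qquad\text{almost everywhere in }O.
\]
By \eqref{E:source}, $U'=\gfr\circ i_\gamma$ almost everywhere in $O$.

Choose continuous functions $\theta_j:\R\to[0,1]$, with compact support in $\R\setminus N$, that converge pointwise to the indicator function of $\R\setminus N$. Let $\Theta_j$ be a primitive of $\theta_j$. The function $\Theta_j\circ U$ is locally Lipschitz in $O$ and constant near each point of $I\setminus O$. It is therefore locally Lipschitz in $I$, with derivative $\theta_j(U)\,\gfr\circ i_\gamma$ almost everywhere. Thus
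\[
\int_{U(\sigma)}^{U(\tau)}\theta_j(z)\,dz=\int_\sigma^\tau\theta_j(U(t))\,\gfr(i_\gamma(t))\,dt
\qquad\text{for }\sigma<\tau\text{ in }I.
\]
Let $j\to\infty$. The left side tends to $U(\tau)-U(\sigma)$, because $\Ll^1(N)=0$. The right side tends to $\int_\sigma^\tau\gfr\circ i_\gamma\,dt$, because $\gfr=0$ where $u\in N$. This is \eqref{E:broad}.
\end{proof}

\section{Two remarks on related statements}

\begin{remark}[Other choices of the source]
The particular function constructed in \cite[Theorem 3.7]{ABC2} is covered as well. Assume \eqref{E:H}, and let $P$ be the set of points at which $u$ is differentiable along some characteristic. Let $\widetilde\gfr$ be a bounded Borel function that vanishes on $P\cap u^{-1}(N)$. Suppose that at each other point of $P$ it equals either $\lim_{h\to0}g_h$ or the derivative of $u$ along some characteristic through that point. Then $\widetilde\gfr$ is a Broad source.

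To see this, fix a characteristic $\gamma$. By Theorem~\ref{T:main}, $U_\gamma$ is Lipschitz, so $i_\gamma(t)\in P$ for almost every $t$, and $U_\gamma'=0$ almost everywhere on $\{U_\gamma\in N\}$. At almost every other time, either admissible value of $\widetilde\gfr(i_\gamma(t))$ equals $U_\gamma'(t)$. For the first value this is Lemma~\ref{L:squeeze}. For the second, apply Lemma~\ref{L:crossing} both to $u$ and to $-u$, which has the same characteristics for the flux $z\mapsto-f(-z)$.

The function in \cite[Theorem 3.7]{ABC2} is of this kind. It equals $g$ almost everywhere by its definition, \eqref{E:ae} and Lemma~\ref{L:null}.
\end{remark}

\begin{remark}[The entropy equality]
Section~\ref{S:null} does not use \eqref{E:H}. Multiplying \eqref{E:kruzkov} by $\eta''(k)$, with $\eta\in C^2_c(\R)$, and integrating in $k$ gives
\[
\pt(\eta(u))+\px(q(u))=\eta'(u)\,g\quad\text{in }\mathcal D'(\R^2),\qquad q'=\eta'f' .
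\]
Since $u$ is locally bounded, this extends to every $\eta\in C^1(\R)$ by approximation. We thus recover the entropy equality of \cite[Lemma 42]{ABC1} for every $C^1$ flux, without using characteristics.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ABC0}
G.~Alberti, S.~Bianchini, L.~Caravenna,
\emph{Reduction on characteristics for continuous solutions of a scalar balance law},
in: Hyperbolic Problems: Theory, Numerics, Applications, AIMS Ser. Appl. Math. \textbf{8} (2014), 399--406.

\bibitem{ABC1}
G.~Alberti, S.~Bianchini, L.~Caravenna,
\emph{Eulerian, Lagrangian and Broad continuous solutions to a balance law with non-convex flux I},
J. Differential Equations \textbf{261} (2016), 4298--4337; arXiv:1512.04863.

\bibitem{ABC2}
G.~Alberti, S.~Bianchini, L.~Caravenna,
\emph{Eulerian, Lagrangian and broad continuous solutions to a balance law with non convex flux II},
J. Hyperbolic Differ. Equ. \textbf{21} (2024); arXiv:2401.03544. Numbering refers to the arXiv version.

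\bibitem{BCSC}
F.~Bigolin, L.~Caravenna, F.~Serra Cassano,
\emph{Intrinsic Lipschitz graphs in Heisenberg groups and continuous solutions of a balance equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 925--963.

\bibitem{Car}
L.~Caravenna,
\emph{Regularity estimates for continuous solutions of $\alpha$-convex balance laws},
Commun. Pure Appl. Anal. \textbf{16} (2017), 629--644.

\bibitem{CMP}
L.~Caravenna, E.~Marconi, A.~Pinamonti,
\emph{H\"older regularity of continuous solutions to balance laws and applications in the Heisenberg group},
arXiv:2311.14518.

\bibitem{Daf}
C.~M.~Dafermos,
\emph{Continuous solutions for balance laws},
Ric. Mat. \textbf{55} (2006), 79--91.

\bibitem{Dan}
J.~M.~Danskin,
\emph{The theory of max-min, with applications},
SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\end{thebibliography}

\end{document}
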